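# A one-induction proof of the Dinev–Weinberg theorem on online contention resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinev and Weinberg gave a simple $(1-O(1/\sqrt k))$-selectable online contention resolution scheme for $k$-uniform matroids. We prove their theorem, for the same algorithm and with a slightly better bound, by one short induction that uses only the law of total probability. We also give a short proof of their second result, that an almighty adversary forces a loss of $\Omega(\sqrt{\log k/k})$, and show that the optimal loss is $(1+o(1))\sqrt{\ln k/k}$. Finally, we give a variant of their rule that works against an adaptive adversary.

## 1. Introduction

### The problem

We are given an integer $k\ge1$ and a vector $x\in[0,1]^n$ with $\sum_i x_i\le k$. Each element $i$ is *active* independently with probability $x_i$. The elements arrive one at a time and reveal whether they are active. An *online contention resolution scheme* (OCRS) [5] accepts or rejects each element on arrival, without seeing the future order. It may accept only active elements, and at most $k$ of them. It is *$c$-selectable* if each element $i$ is accepted with probability at least $cx_i$.

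The order is chosen by an adversary of one of three kinds.

- A *fixed-order* adversary chooses it in advance.
- An *online* adversary chooses each arrival using only what has happened so far.
- An *almighty* adversary knows the active set and the scheme's coins in advance.

### The main theorem

Number the elements in order of arrival. Put $\mu_i=x_1+\dots+x_i$, and let $N_i$ be the number of elements accepted among the first $i$. Thus $\mu_0=N_0=0$. Dinev and Weinberg [3] introduced two rules, which they call Algorithm$(d,x)$ and OCRS$(x)$.

> **Cap$(d)$.** Accept $i$ if and only if it is active and $N_{i-1}+1\le\mu_i+d$.
>
> **DW.** Let $b=1-1/\sqrt k$. If $i$ is active and $N_{i-1}+1\le b\mu_i+\sqrt k$, accept it with probability $b$. Otherwise reject it.

**Theorem 1.** *The following hold against a fixed-order adversary.*

*(a) If $d\ge0$ is real and $\sum_i x_i\le k-d$, then* Cap$(d)$ *accepts at most $k$ elements and is $\left(1-\frac{2}{d+1}\right)$-selectable.*

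*(b) If $\sum_i x_i\le k$, then* DW *accepts at most $k$ elements and is $\left(1-\frac3{\sqrt k}\right)$-selectable.*

This is the main result of [3] (Proposition 4.2 and Corollary 4.7), where the bound in (a) is $1-\frac2{d-1}$. By the reduction of [5], it gives a prophet inequality with the same ratio.

### Previous work

Hajiaghayi, Kleinberg and Sandholm [6] implicitly gave a $(1-O(\sqrt{\log k/k}))$-selectable scheme, which works even against an almighty adversary. They also showed that a loss of order $1/\sqrt k$ is unavoidable. The following works attain that order.

- Alaei [1] obtained $1-1/\sqrt{k+3}$. His scheme computes the distribution of the number of accepted elements by dynamic programming and derives randomized thresholds from it.
- Jiang, Ma and Zhang [7] found the best possible constant for each $k$, using a linear program and differential equations.
- Dinev and Weinberg [3] analysed the rules above. They couple the algorithm to an unconstrained random walk and show that rejections occur exactly when that walk reaches new integer heights. They then reverse time and apply an optional-stopping estimate to the reversed walk.
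- Aminian, Niazadeh and Nuti [2] obtained $1-\sqrt{2/(\pi k)}+O(1/k)$ by maintaining a sample from a maximum-entropy distribution on feasible sets. They describe the algorithm of [3] as "somewhat difficult to analyze".
- Dughmi, Livanos and Nuti [4] obtained $1-O(1/\sqrt k)$ in the harder setting where only one sample per element is known. Their scheme is an analogue of Cap$(d)$ with sample counts in place of $\mu_i$, a random allowance in place of $d$, and a second selection stage to enforce the capacity.

Dinev and Weinberg also proved that every scheme loses $\Omega(\sqrt{\log k/k})$ against an almighty adversary [3, Theorem 5.1].

### What is new

The main contribution is the proof of Theorem 1, given in full in Section 2. It shows by induction that the distribution function of $N_i$ stays above a straight line. It leaves the algorithm unchanged and uses no auxiliary process, martingale, optimization problem, concentration inequality or cited result. The gain is in simplicity: the schemes of [1, 2, 7] have better constants.

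The other two sections are independent of that proof. Section 3 reproves the almighty lower bound, with one averaging argument replacing the symmetrization and linear program of [3]. It also determines the leading constant, which to my knowledge was not known. Section 4 gives a randomized version of Cap$(d)$ that works against an online adversary.

## 2. Proof of Theorem 1

Run Cap$(d)$. Since $\mu_i$ is nondecreasing, the rule guarantees $N_i\le\mu_i+d$ for all $i$. In particular, $N_n\le k$ under the hypothesis of (a).

**Claim.** *For every $0\le i\le n$ and every integer $j\le\mu_i+d$, possibly negative,*
$$
\Pr[N_i\le j]\ \ge\ \frac{j+1-\mu_i}{d+1}. \tag{1}
$$

*Proof.* The right side is at most $1$. We use induction on $i$. For $i=0$, the left side is $1$ if $j\ge0$, and the right side is at most $0$ if $j<0$.

Let $i\ge1$. If $j+1>\mu_i+d$, the left side is $1$, because $N_i\le\mu_i+d$. Otherwise $j\le\mu_i+d-1\le\mu_{i-1}+d$, so the induction hypothesis applies to both $j$ and $j-1$. Condition on whether $i$ is active, which is independent of $N_{i-1}$:
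$$
\begin{aligned}
\Pr[N_i\le j]&\ge(1-x_i)\Pr[N_{i-1}\le j]+x_i\Pr[N_{i-1}\le j-1]\\
&\ge\frac{j+1-\mu_{i-1}-x_i}{d+1}=\frac{j+1-\mu_i}{d+1}.\qquad\square
\end{aligned}
$$

**Part (a).** Element $i$ is accepted exactly when it is active and $N_{i-1}\le j$, where $j=\lfloor\mu_i+d\rfloor-1\le\mu_{i-1}+d$. These two events are independent. By (1) at time $i-1$,
$$
\Pr[i\text{ is accepted}]\ \ge\ x_i\,\frac{\lfloor\mu_i+d\rfloor-\mu_{i-1}}{d+1}\ \ge\ x_i\,\frac{d-1}{d+1}.
$$

**Part (b).** This is the usual scaling step [5]. Toss the coins of DW in advance, and say that $i$ *survives* if it is active and its coin says "accept". Elements survive independently with probabilities $bx_i$, which sum to at most $k-\sqrt k$. The rule DW is exactly Cap$(\sqrt k)$ for the vector $bx$, with survivors as the active elements. By (a), it accepts at most $k$ elements, and it accepts $i$ with probability at least
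$$
\Bigl(1-\frac1{\sqrt k}\Bigr)\Bigl(1-\frac2{\sqrt k+1}\Bigr)x_i\ \ge\ \Bigl(1-\frac3{\sqrt k}\Bigr)x_i.\qquad\blacksquare
$$

## 3. The almighty adversary

Let $\varepsilon_k$ be the infimum of those $\varepsilon$ for which every instance with capacity $k$ has a $(1-\varepsilon)$-selectable OCRS against an almighty adversary.

**Theorem 2.**

*(a) Let $k$ be sufficiently large, $n=2k$, and $x_e=\frac12$ for all $e$. If an OCRS is $(1-\varepsilon)$-selectable on this instance against an almighty adversary, then $\varepsilon\ge\frac1{12}\sqrt{\ln k/k}$.*

*(b) As $k\to\infty$, we have $\varepsilon_k=(1+o(1))\sqrt{\ln k/k}$.*

Part (a) is Theorem 5.1 of [3], on the same instance. The idea behind the adversary is also theirs: present active elements first, so that the scheme cannot tell how many there are, and put a target element in a bad position. As in [3], the adversary needs to see only the active set, not the scheme's coins.

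**Lemma 3.** *Let $n>k$, let $x_e=k/n$ for all $e$, and let $Z\sim\mathrm{Bin}(n-1,k/n)$. If an OCRS is $(1-\varepsilon)$-selectable on this instance against an almighty adversary, then for every integer $1\le t\le n-k$,*
$$
t\ \le\ \varepsilon\sum_{j=0}^{k+t-1}\frac1{\Pr[Z\ge j]}. \tag{2}
$$

*Proof.* Suppose first that all elements are active and arrive in uniformly random order. Let $r_j$ be the probability that arrival number $j+1$ is rejected. At least $t$ of the first $k+t$ arrivals are rejected, so $\sum_{j=0}^{k+t-1}r_j\ge t$. It therefore suffices to prove $r_j\Pr[Z\ge j]\le\varepsilon$.

Fix $j$ and an element $e$, and consider the following adversary. If $e$ and at least $j$ other elements are active, it starts with a uniformly random sequence of $j$ distinct active elements other than $e$, followed by $e$. In all other respects its order is arbitrary. This is a mixture of deterministic adversaries, so the selectability guarantee applies to it.

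Given that $e$ is active, the stated case occurs with probability $\Pr[Z\ge j]$. Conditional on this case, symmetry shows that the first $j$ arrivals are uniform among all sequences of $j$ distinct elements other than $e$. The scheme sees only the arrivals so far, and all of them are active. It therefore rejects $e$ with probability $r_{j,e}$, defined like $r_j$ but conditional on arrival $j+1$ being $e$.

Thus $r_{j,e}\Pr[Z\ge j]\le\varepsilon$. Averaging over $e$ gives $r_j\Pr[Z\ge j]\le\varepsilon$. $\square$

**Proof of Theorem 2(a).** Here $Z\sim\mathrm{Bin}(2k-1,\frac12)$, so $\Pr[Z\ge k]=\frac12$ and $\Pr[Z=k]=\binom{2k}{k}4^{-k}\ge\frac1{2\sqrt k}$. Take $t=\lceil\frac14\sqrt{k\ln k}\,\rceil$. Using $\frac{k+s}{k-s}\le e^{2s/(k-s)}$, we get for large $k$
$$
\Pr[Z=k+2t]=\Pr[Z=k]\prod_{s=1}^{2t}\frac{k-s}{k+s}
\ \ge\ \frac{e^{-2t(2t+1)/(k-2t)}}{2\sqrt k}=k^{-3/4-o(1)}\ \ge\ \frac1k .
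$$
The point probabilities decrease beyond $k$, so $\Pr[Z\ge k+t]\ge t/k$. In the sum in (2), the first $k$ terms are therefore at most $2$ each, and the other $t$ are at most $k/t$ each. Hence $t\le3k\varepsilon$. $\blacksquare$

**Proof of Theorem 2(b).** *Lower bound.* Let $n\to\infty$ with $k$ and $t$ fixed. Then (2) holds with $\varepsilon=\varepsilon_k$ and $Z\sim\mathrm{Poisson}(k)$.

Fix $0<\alpha<1$ and take $t=\lceil\alpha\sqrt{k\ln k}\,\rceil$. Since $k!\le e\sqrt k\,(k/e)^k$,
$$
p:=\Pr[Z=k+t]=\Pr[Z=k]\prod_{s=1}^t\frac1{1+s/k}\ \ge\ \frac{e^{-t(t+1)/(2k)}}{e\sqrt k}=k^{-(1+\alpha^2)/2-o(1)} .
$$
Split the sum in (2) into three ranges.

- For $j\le k-k^{2/3}$, Chebyshev's inequality gives $\Pr[Z\ge j]\ge1-k^{-1/3}$. These terms total at most $(1+o(1))k$.
- For $k-k^{2/3}<j<k$, we have $\Pr[Z\ge j]\ge\Pr[Z\ge k]$, which tends to $\frac12$ by the central limit theorem. These terms total $O(k^{2/3})$.
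- For $k\le j<k+t$, the point probabilities decrease, so $\Pr[Z\ge j]\ge(k+t-j)p$. These terms total at most $(1+\ln t)/p=o(k)$.

Hence $\varepsilon_k\ge(\alpha-o(1))\sqrt{\ln k/k}$ for every fixed $\alpha<1$.

*Upper bound.* We use the greedy scheme implicit in [6]. For $k\ge2$, put $\delta=\sqrt{\ln k/k}$. Mark each element independently with probability $1-\delta$, and accept marked active elements until $k$ have been accepted.

Fix an element $i$, and let $Y$ be the number of other marked active elements. It is independent of the mark and status of $i$. Whatever the order, $i$ is accepted if it is marked and active and $Y<k$. Markov's inequality for $(1-\delta)^{-Y}$ gives
$$
\Pr[Y\ge k]\le(1-\delta)^k\prod_{\ell\ne i}(1+\delta x_\ell)\le\bigl((1-\delta)e^{\delta}\bigr)^k\le e^{-k\delta^2/2}=\frac1{\sqrt k}.
$$
Thus $\varepsilon_k\le\sqrt{\ln k/k}+1/\sqrt k$. $\blacksquare$

## 4. A variant for the online adversary

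Dinev and Weinberg remark that an online adversary may be able to manipulate their rule, and that their proof does not cover this case. They credit [7] with a guarantee against such an adversary. Softening the cap gives a guarantee of the same order with an explicit rule and a short proof.

> **Soft$(d)$.** Keep a balance, initially $d+1$. When $e$ arrives, add $x_e$ to the balance and call the result $B$. If $e$ is active and $B>1$, accept it with probability $1-1/B$. Otherwise reject it. On acceptance, subtract $1$ from the balance.

**Theorem 4.** *If $d\ge0$ and $\sum_e x_e\le k-d$, then* Soft$(d)$ *accepts at most $k$ elements and is $\left(1-\frac1{d+1}\right)$-selectable against an online adversary. Consequently, whenever $\sum_e x_e\le k$, there is a $\left(1-\frac2{\sqrt k+1}\right)$-selectable OCRS against an online adversary.*

The proof is a discrete analogue of a classical fact: the reciprocal of a Brownian motion conditioned to stay positive is a supermartingale.

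*Proof.* The balance stays positive. So the number of accepted elements is less than $d+1+\sum_e x_e\le k+1$, and hence at most $k$.

Let $D_t$ be the balance after $t$ elements have been processed. Let $\mathcal H_t$ consist of everything that has happened by then, together with the identity $e$ of the next element. Given $\mathcal H_t$, this element is active with probability $x_e$. Put $B=D_t+x_e$. If $B\le1$, then $D_{t+1}=B\ge D_t$. If $B>1$, then
$$
\mathbb E\Bigl[\frac1{D_{t+1}}\Bigm|\mathcal H_t\Bigr]
=\frac1B+x_e\Bigl(1-\frac1B\Bigr)\Bigl(\frac1{B-1}-\frac1B\Bigr)
=\frac{B+x_e}{B^2}\ \le\ \frac1{B-x_e}=\frac1{D_t}.
$$
So $1/D_t$ is a supermartingale.

Now fix an element $e$. The number $\tau$ of elements that precede it is a bounded stopping time for $(\mathcal H_t)$. Given $\mathcal H_\tau$, the element is active with probability $x_e$, and if active it is rejected with probability at most $1/D_\tau$. By optional stopping,
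$$
\Pr[e\text{ is active and rejected}]\ \le\ x_e\,\mathbb E[1/D_\tau]\ \le\ \frac{x_e}{d+1}.
$$

For the last assertion, let each active element survive with probability $b=1-1/\sqrt k$, tossing the coin on arrival. Run Soft$(\sqrt k)$ for the vector $bx$, with survivors as the active elements. The argument above applies with all past statuses and coins included in $\mathcal H_t$. The selectability is at least $b\bigl(1-\frac1{\sqrt k+1}\bigr)=1-\frac2{\sqrt k+1}$. $\blacksquare$
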